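\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\para}[1]{\par\medskip{\bf (#1)}\qquad}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par}

\begin{document}
\title{The polyhedral Hodge number $h^{2,1}$\\ and affine relations among vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the vanishing theorem of Altmann and
van Straten for the Hodge number $h^{2,1}$ of polytopes whose
three-dimensional faces are pyramids. It uses no spectral sequences.
Writing a cocycle in terms of the vertices leads to a matrix, and a
pigeonhole argument shows that this matrix is zero.
\end{abstract}

\section{Introduction}

\para{1.1}
Let $\Delta\subseteq K^n$ be a compact, convex polytope of dimension $n$,
where $K$ is a subfield of $\mathbb R$. Brion \cite{Br} attached vector
spaces $H^{p,q}$ to $\Delta$; for rational $\Delta$, their dimensions are
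the Hodge numbers of the associated projective toric variety. Altmann and
van Straten \cite{AvS1} related $D^2(\Delta)=H^{2,1}$ to the obstruction
space of a toric Gorenstein singularity. Their main result,
\cite[(4.7)]{AvS1}, involves an inductive ``cleaning'' process, which we
recall in (3.1).

{\bf Theorem} (cf.\ (3.1))
{\em Suppose that all three-dimensional faces of $\Delta$ are pyramids and
that all vertices of $\Delta$ can be cleaned. Then $D^2(\Delta)=0$.}

The second hypothesis holds, for instance, when at most $n-3$
non-triangular two-dimensional faces pass through each vertex. The general
form is applied to quiver varieties in \cite{AvS2}. For recent work on
unobstructedness that builds on \cite{AvS1}, see \cite{FZ}.

The only earlier proof we know is the original one. It covers the
$3$-skeleton of $\Delta$ by its faces and forms the spectral sequence of
this covering. The bottom row is identified by a second spectral sequence,
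and the differential $d_2$ is then computed explicitly
\cite[(4.2)--(4.5) and \S5]{AvS1}. The resulting equations are solved using
the connectivity of graphs of polytopes (cf.\ \cite{Ba}).

The proof below needs neither spectral sequence, nor the computation of
$d_2$, nor the connectivity theorem. We start with a cocycle and construct
a primitive. The only topological input is the acyclicity of convex
polytopes, and no result of \cite{AvS1} is used.

\para{1.2}
In \S2 we fix notation and define the spaces $D^k(\Delta)$. The theorem is
proved in \S3. The last two sections are complements and play no part in
that proof: \S4 derives the equations \cite[(4.5)]{AvS1} for $D^2(\Delta)$
in a few lines, and \S5 states the consequence for deformation theory.

\para{1.3}
{\em Attribution}: Three ideas in \S3 are taken from \cite{AvS1}: unknowns
indexed by flags of faces, the reading of ``clean'' as the vanishing of
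these unknowns, and the fact that two non-triangular polygons lie in at
most one common $4$-face. Passing to the affine relations among the
vertices of faces is a classical device. It was used by Smilansky
\cite{Sm} for Minkowski summands and by Eikelberg \cite{Ei} for Picard
groups; compare also \cite[\S1]{Br}. Lemma (2.1)(b) is the polar form of
the familiar fact that a non-zero $j$-cycle has at least $j+2$ cells.

\section{Cochains and the $D$-invariants}

\para{2.1}
Faces are non-empty, and $\Delta$ counts as a face. The letters $a$, $V$,
$M$ always denote faces of dimension $0$, $2$, $3$; we call the $V$
{\em polygons}. Orient all faces and let $C$ be the cellular cochain
complex of $\Delta$ over $K$. Thus $C^k$ has a basis vector $[F]$ for each
$k$-face $F$, and
\[
d[F]=\sum_G\varepsilon(F,G)\,[G],
\]
where the incidence number $\varepsilon(F,G)$ is $\pm1$ if $F$ is a facet
of $G$ and $0$ otherwise. A face {\em occurs} in a cochain if its
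coefficient is non-zero. The faces containing a given face $A$ span a
subcomplex $C_A\subseteq C$.

{\bf Lemma:}
{\em {\rm (a)} For $A\neq\Delta$, the complex $C_A$ is exact.\\
{\rm (b)} At least $n-k+1$ faces occur in any non-zero cocycle $c\in C^k$.}

{\bf Proof:}
For $A\neq\Delta$, the faces strictly containing $A$ correspond to the
faces of the face figure $\Delta/A$, a polytope of dimension $n-\dim A-1$
(see \cite[Theorem 2.7]{Zi}).

(a) Up to a shift and the choice of orientations, $C_A$ is the augmented
cellular cochain complex of the convex set $\Delta/A$.

(b) Let $F$ occur in $c$; we may assume $k<n$. Since $\Delta/F$ has at
least $n-k$ vertices, $F$ is a facet of at least $n-k$ faces $G$. As
$dc=0$, each such $G$ has another facet $F_G\neq F$ occurring in $c$. The
$F_G$ are distinct, because $G$ is the smallest face containing $F$ and
$F_G$.
\eop

\para{2.2}
Put $\hat a:=(a,1)\in K^{n+1}$, and let $\spn F$ be the linear span of the
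$\hat a$ with $a\in F$. We extend $d$ to $K^{n+1}\otimes C$ and consider
the subcomplex
\[
L:=\bigoplus_F\,\spn F\otimes[F]\;=\;\sum_a\,\hat a\otimes C_a .
\]

{\bf Definition:} $D^k(\Delta):=H^k(L)$.

This is the definition in \cite[(3.1)]{AvS1}, indexed by faces instead of
the cones over them. For $k\geq2$ it gives Brion's $H^{k,1}$. Indeed,
dualizing his complex on the normal fan yields $H^{k,1}=H^k(L_0)$, where
$L_0\subseteq L$ is formed by the direction spaces of the faces. The last
coordinate identifies $L/L_0$ with $C$, which has no cohomology in positive
degrees.

\section{The vanishing of $D^2$}

\para{3.1}
{\bf Definition} (\cite[(4.7)]{AvS1}){\bf :}
Initially, no vertex and no polygon is {\em clean}. The following rules may
then be used any number of times, in any order.
\begin{itemize}
\item[(i)] A polygon becomes clean if at most three of its vertices are not
yet clean.
\item[(ii)] A vertex becomes clean if at most $n-3$ of the polygons through
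it are not yet clean.
\end{itemize}

{\bf Theorem:}
{\em Suppose that all three-dimensional faces of $\Delta$ are pyramids. If
all vertices, or all polygons, can be cleaned, then $D^2(\Delta)=0$.}

{\bf Proof:}
For $n\leq1$ we have $L^2=0$, and for $n=2$ the map $L^1\to L^2=K^3$ is
onto. So let $n\geq3$, and take a cocycle
\[
x=\sum_a\hat a\otimes x_a\in L^2,\qquad x_a\in C_a^2 .
\]
We show in (3.2)--(3.4) that $x\in dL^1$.

\para{3.2}
{\em Splitting $dx_a$:}\\
Write $dx_a=\sum_M\lambda_{aM}[M]$, where $\lambda_{aM}=0$ unless $a\in M$.
The equation $dx=0$ says that $\sum_a\lambda_{aM}\,\hat a=0$ for every $M$.
Choose a base for each pyramid $M$. The apex is not in the plane of the
base, so its coefficient in this relation is zero. Hence the cochains
\[
s_{aV}:=\sum_{M\text{ with base }V}\lambda_{aM}[M]\;\in\;C_V^3
\]
vanish unless $a\in V$. They satisfy
\begin{equation}\label{eq:s}
\sum_V s_{aV}=dx_a\quad\text{for all }a,\qquad\qquad
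\sum_a\hat a\otimes s_{aV}=0\quad\text{for all }V.
\end{equation}

\para{3.3}
{\em The $s_{aV}$ are cocycles:}\\
Regard the cocycles $t_{aV}:=ds_{aV}\in C^4_V$ as the entries of a matrix
with rows $a$ and columns $V$. They vanish unless $a\in V$, and applying
$d$ to \eqref{eq:s} gives
\begin{equation}\label{eq:t}
\sum_V t_{aV}=0\quad\text{for all }a,\qquad\qquad
\sum_a\hat a\otimes t_{aV}=0\quad\text{for all }V.
\end{equation}

(i) {\em A column with at most three non-zero entries is zero.}
This follows from the second equation in \eqref{eq:t}, since any three
vertices of a polygon are affinely independent. In particular, the columns
of triangles are zero.

(ii) {\em A row with at most $n-3$ non-zero entries is zero.}
Suppose that $t_{aV}\neq0$ in such a row. By Lemma (2.1)(b), at least $n-3$
four-dimensional faces occur in $t_{aV}$. By the first equation in
\eqref{eq:t}, each of them also occurs in another entry of the row, and at
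most $n-4$ of the other entries are non-zero. So two distinct $4$-faces
$F,F'$ occur both in $t_{aV}$ and in one and the same $t_{aV'}$ with
$V'\neq V$. Then $F\cap F'$ contains $V$ and $V'$, and is therefore a
$3$-face. By (i), neither $V$ nor $V'$ is a triangle. This is impossible,
since a three-dimensional pyramid has at most one non-triangular facet.

Statements (i) and (ii) match the two cleaning rules. By induction along
the cleaning process, every clean polygon has a zero column and every clean
vertex has a zero row. Thus all $t_{aV}$ vanish.

\para{3.4}
{\em A primitive of $x$:}\\
Since $C_V$ is exact, $s_{aV}=dr_{aV}$ for some $r_{aV}\in C_V^2$.
Moreover, $d$ is injective on $C^2_V$ because $C^1_V=0$. So the $r_{aV}$
inherit two properties from the $s_{aV}$: they vanish unless $a\in V$, and
$\sum_a\hat a\otimes r_{aV}=0$.

By the first property, $x_a-\sum_Vr_{aV}$ lies in $C_a^2$, and by
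\eqref{eq:s} it is a cocycle. Since $C_a$ is exact, it equals $dz_a$ for
some $z_a\in C_a^1$. By the second property,
\[
x=\sum_a\hat a\otimes\Big(x_a-\sum_Vr_{aV}\Big)
 =d\Big(\sum_a\hat a\otimes z_a\Big)\in dL^1 .
\]
This proves the theorem.
\eop

{\bf Remark:}
For $n=3$ we have $C^4=0$, so (3.3) holds without any cleaning. Hence $D^2$
vanishes for every three-dimensional pyramid.

\section{The $D^2$-equations}

\para{4.1}
The original proof rests on the following description of $D^2(\Delta)$. It
is Theorem (4.5) of \cite{AvS1}, whose proof occupies \S5 there. We did not
need it above, but it also follows from passing to affine relations.

{\bf Proposition:}
{\em Let $n\geq3$ and $D^1(M)=D^2(M)=0$ for all $3$-faces $M$. For each $V$,
choose a $3$-face $M(V)\supset V$. Then $D^2(\Delta)$ is isomorphic to the
space of families of scalars $s(a,V,M)$, indexed by the flags
$a\in V\subset M$, such that
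\begin{itemize}
\item[\rm(a)] $\sum_{V,M:\,a\in V\subset M\subset F}\,
\varepsilon(V,M)\,\varepsilon(M,F)\,s(a,V,M)=0$ for each $4$-face $F$ and
each $a\in F$;
\item[\rm(b)] $\sum_{a\in V}s(a,V,M)\,\hat a=0$ for all $V\subset M$;
\item[\rm(c)] $s(a,V,M(V))=0$ for all $a\in V$.
\end{itemize}}

{\bf Proof:}
Let $R(F)$ be the space of affine relations among the vertices of $F$. The
surjection $\bigoplus_aC_a\to L$ has kernel $R=\bigoplus_FR(F)\otimes[F]$,
and its source is exact by Lemma (2.1)(a). Hence
$D^k(\Delta)\cong H^{k+1}(R)$, and $R^0=R^1=0$.

Applied to $M$ in place of $\Delta$, this shows that $D^1(M)$ and $D^2(M)$
are the kernel and cokernel of $d:\bigoplus_{V\subset M}R(V)\to R(M)$. By
hypothesis, this map is bijective. So the elements of $R^3$ correspond to
the families $s$ satisfying (b), the component at $M$ being
$\sum_V\varepsilon(V,M)\,s(\cdot,V,M)$. The cocycle condition is (a). The
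coboundaries are the families that do not depend on $M$, so (c) selects
exactly one representative of each class.
\eop

\section{Consequences for deformation theory}

\para{5.1}
Let $\Delta$ be a lattice polytope whose polygons are lattice equivalent to
the unit triangle or the unit square. Let $X$ be the affine toric variety
of the cone over $\Delta$. By the formula in \cite[(6.6)]{AvS1}, which we
only quote, every non-zero homogeneous piece of the obstruction space
$T^2_X$ is $D^2(F)\otimes_K\mathbb C$ for some face $F$. Conversely, each
face gives such a piece. So \S3 yields the following.

{\bf Corollary:}
{\em Suppose in addition that all $3$-faces of $\Delta$ are pyramids, and
that every face of dimension at least four can be cleaned as a polytope in
its own right. Then $T^2_X=0$, and $X$ is unobstructed.}

{\bf Remark:}
The last sentence of \cite[(6.6)]{AvS1} mentions the cleaning condition
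only for $\Delta$, but it has to be imposed on the faces too. Let $\Diamond$
be the double pyramid over the cuboctahedron, for which
$D^2(\Diamond)\neq0$ by \cite[(3.5)]{AvS1}, and let $\Delta$ be a pyramid
over $\Diamond$. Realize the cuboctahedron by the roots in the lattice
$A_3$ and use new unit vectors $\pm e$ and $e'$ as apexes; then the lattice
hypothesis holds. All $3$-faces of $\Delta$ are pyramids, and each vertex
lies in at most $2=n-3$ squares. Thus $\Delta$ can be cleaned and
$D^2(\Delta)=0$, while the facet $\Diamond$ gives $T^2_X\neq0$.

{\small
\begin{thebibliography}{AvS2}

\bibitem[AvS1]{AvS1} Altmann, K., van Straten, D.:
The polyhedral Hodge number $h^{2,1}$ and vanishing of obstructions.
Tohoku Math.~J.~{\bf 52} (2000), 579--602. Our references are to the
version arXiv:math/9904034v1.

\bibitem[AvS2]{AvS2} Altmann, K., van Straten, D.:
Smoothing of quiver varieties. arXiv:math/0607285.

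\bibitem[Ba]{Ba} Balinski, M.L.:
On the graph structure of convex polyhedra in $n$-space.
Pacific J.~Math.~{\bf 11} (1961), 431--434.

\bibitem[Br]{Br} Brion, M.:
The structure of the polytope algebra.
Tohoku Math.~J.~{\bf 49} (1997), 1--32.

\bibitem[Ei]{Ei} Eikelberg, M.:
The Picard group of a compact toric variety.
Results Math.~{\bf 22} (1992), 509--527.

\bibitem[FZ]{FZ} Filip, M., Zalar, A.:
Unobstructedness of affine Gorenstein terminal toric fourfolds.
arXiv:2608.24424.

\bibitem[Sm]{Sm} Smilansky, Z.:
Decomposability of polytopes and polyhedra.
Geom.~Dedicata {\bf 24} (1987), 29--49.

\bibitem[Zi]{Zi} Ziegler, G.M.:
Lectures on Polytopes.
Graduate Texts in Mathematics {\bf 152}, Springer 1995.

\end{thebibliography}
}
\end{document}
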